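\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}^\infty(\R/\Z)}
\newcommand{\Dc}{\mathrm{Diff}^\infty_c(\R)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Distortion in $\Diff$ without small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Avila's theorem that recurrent smooth
diffeomorphisms of the circle, and in particular rotations, are distortion
elements. Earlier proofs depend on the linearization of circle diffeomorphisms
with Diophantine rotation number. This one uses only Taylor's formula and the
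chain rule.
\end{abstract}

\maketitle

\section{Introduction}

If $S$ is a finite subset of a group and $g$ lies in the subgroup generated by
$S$, write $d_S(g,\id)$ for the length of the shortest word in $S\cup S^{-1}$
that represents $g$.

\begin{definition}
An element $f$ of a group $G$ is a \emph{distortion element} if some finite set
$S\subset G$ generates a subgroup containing $f$ and satisfies
$d_S(f^n,\id)/n\to0$.
\end{definition}

Let $\Diff$ denote the group of smooth orientation preserving circle
diffeomorphisms, and fix a metric $d$ that induces its $C^\infty$ topology. An
element $f$ is \emph{recurrent} if $\liminf_{n\to\infty}d(f^n,\id)=0$; every
rotation is recurrent. Franks and Handel \cite{FH} raised the question of
distortion for irrational rotations. It was settled in class $C^1$ by Calegari
and Freedman \cite{CF}, and in class $C^\infty$ by Avila \cite{Av}, who proved
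the two theorems below. The purpose of this note is to give them a simpler
proof.

\begin{thm}\label{main}
Every recurrent element of $\Diff$ is a distortion element.
\end{thm}

\begin{thm}\label{seq}
There are sequences of positive numbers $\epsilon_n\to0$ and $k_n\to\infty$ with
the following property. Whenever $h_n\in\Diff$ satisfy $d(h_n,\id)<\epsilon_n$
for all $n\ge1$, some finite set $S\subset\Diff$ generates a group containing
every $h_n$, with $d_S(h_n,\id)\le k_n$.
\end{thm}

To deduce Theorem \ref{main}, choose integers $p_n\ge nk_n$ with
$d(f^{p_n},\id)<\epsilon_n$, apply Theorem \ref{seq} to $h_n=f^{p_n}$, and add
$f$ to $S$. Then $d_S(f^{p_n},\id)/p_n\le1/n$. Since $p\mapsto d_S(f^p,\id)$ is
subadditive, $d_S(f^p,\id)/p\to0$.

Avila's proof of Theorem \ref{seq} has two parts. The first stores a sequence of
small diffeomorphisms in disjoint intervals, as a single diffeomorphism, and
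recovers their commutators as short words. The second writes every small
diffeomorphism as a bounded product of commutators of small ones. The depth lies
in the second part, which rests on the Herman--Yoccoz linearization theorem
\cite{He}, \cite{Y}. Herman's theory also underlies Militon's extension to
higher dimensions \cite{Mi}, the recent treatments \cite{EM}, \cite{EN}, and the
short proofs of perfectness in \cite{HRT}, \cite{Mn}. The other classical
approach to perfectness is the fixed point argument of Mather \cite{M2} and
Epstein \cite{E}. We use none of these results, nor perfectness itself
\cite{Th}.

We keep the idea of the first part and replace the second. It is easy to
\emph{approximate} a small diffeomorphism $\id+u$ by one commutator, since
$u=v'w-vw'$ can be solved by an integration. Treating the error in the same way,
and repeating, gives an infinite product of commutators whose entries tend to
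the identity faster than any exponential. At that speed the entries can
themselves be stored in disjoint intervals, and the infinite product collapses
to two commutators. Thus one storage lemma, used twice, does all the algebra. No
linearized equation has to be solved except at the identity, so there are no
small divisors and no smoothing operators.

The separate ingredients are known. Storage is the device of \cite{CF} and
\cite{Av}, and our way of reading from it is close to that of Le Roux and Mann
\cite{LM}. The collapse is a form of the infinite repetition trick for
homeomorphisms of Anderson \cite{An} and Mather \cite{M1}. A finite version of
it reduces any finite product of commutators in $\Dc$ to two \cite{BIP},
\cite{Ts}. Playing fast $C^0$ decay against slow $C^r$ growth is standard in
Newton schemes, and so are the two inequalities recalled in the Appendix (see
\cite{Ha}). What seems to be new is to combine such a scheme with the repetition
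trick, which makes the trick available in class $C^\infty$.

\section{Proof of Theorem \ref{seq}}

We prove the theorem in the following explicit form.

\begin{lemma}\label{precise}
There exist $\rho,\sigma,\tau,B\in\Diff$, a constant $c$ and numbers
$0<\epsilon_n\le1/n$ such that, if $d(h_n,\id)<\epsilon_n$ for all $n\ge1$, then
for suitable $P,Q\in\Diff$ every $h_n$ is a word of length at most $40n+c$ in
$\rho,\sigma,\tau,B,P,Q$ and their inverses.
\end{lemma}

Most of the work takes place in the group $\Dc$ of compactly supported smooth
diffeomorphisms of the line. We write $[f,g]=fgf^{-1}g^{-1}$. For a function $u$
and for $f\in\Dc$, put
\[
|u|_r=\sup|u^{(r)}|,\qquad \|f\|_r=|f-\id|_r .
\]
If the support lies in $[0,1]$, these quantities are nondecreasing in $r$.
Conjugation by $x\mapsto\lambda x$ multiplies $\|f\|_r$ by $\lambda^{1-r}$. Call
a sequence $(f_j)_{j\ge0}$ in $\Dc$ \emph{rapid} if $C^j\|f_j\|_r\to0$ for all
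$C>1$ and $r\ge1$.

\begin{lemma}\label{store}
For every compact interval $K$ there is $\sigma\in\Dc$ such that the intervals
$\sigma^j(K)$, $j\ge0$, are disjoint and the following holds. If $(f_j)$ is a
rapid sequence supported in $K$, then $F=\prod_{j\ge0}\sigma^jf_j\sigma^{-j}$
belongs to $\Dc$, is supported in $\supp\sigma$, and satisfies
\begin{equation}\label{norm}
\|F\|_r=\sup_j 3^{j(r-1)}\|f_j\|_r\qquad(r\ge1).
\end{equation}
Moreover, for every $j\ge0$ and every $g\in\Dc$ supported in $K$,
\begin{equation}\label{read}
[\sigma^{-j}F^{\pm1}\sigma^j,g]=[f_j^{\pm1},g].
\end{equation}
\end{lemma}

\begin{proof}
After an affine change of coordinates, $K=[1,2]$. Take any $\sigma\in\Dc$ with
$\sigma(x)=x/3$ on $[0,2]$. The intervals $\sigma^j(K)$ are disjoint and lie in
$\supp\sigma$, and $\|\sigma^jf_j\sigma^{-j}\|_r=3^{j(r-1)}\|f_j\|_r$. Hence the
series $F-\id=\sum_j(\sigma^jf_j\sigma^{-j}-\id)$ converges in every $C^r$ norm.
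Its terms have disjoint supports, so $F'>0$ and \eqref{norm} holds. Finally,
$\sigma^{-j}F\sigma^j$ coincides with $f_j$ on $K$ and $g$ is the identity off
$K$, which gives \eqref{read}.
\end{proof}

Let $I=[1/4,3/4]$ and $\eta_j=2^{-(5/4)^j}$. Then $\eta_{j+1}=\eta_j^{5/4}$, and
\begin{equation}\label{fast}
C^{j^2}\eta_j^{\delta}\to0\qquad\text{for all }C>1,\ \delta>0.
\end{equation}
The next lemma expands a small diffeomorphism as an infinite product of
commutators. It contains all the estimates, and is proved in the Appendix.

\begin{lemma}\label{expand}
There exist $m_0\ge2$, constants $C_r$ and a rapid sequence $(b_j)$ supported in
$[0,1]$ with the following property. Let $m\ge m_0$, and let $h\in\Dc$ be
supported in $I$, with $\|h\|_{20}\le\eta_m^3$. Then there are $t_j,a_j\in\Dc$,
$j\ge m$, supported in $[0,1]$, such that
\[
t_m=h,\qquad t_j=t_{j+1}[a_j,b_j],\qquad
\|t_j\|_r+\|a_j\|_r\le C_r^j\,(1+\|h\|_{20r})\,\eta_j\quad(r\ge1).
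\]
\end{lemma}

From now on, $\sigma$ is the map given by Lemma \ref{store} for $K=[0,1]$, and
$B=\prod_j\sigma^jb_j\sigma^{-j}$. Neither depends on $h$ or $m$.

\begin{lemma}\label{two}
For $m$ and $h$ as in Lemma \ref{expand}, there are $T,A\in\Dc$ supported in
$\supp\sigma$ such that
\[
\sigma^{m-1}h\sigma^{1-m}=[T^{-1},\sigma^{-1}]\,[A,B],\qquad
\|T\|_r+\|A\|_r\le C'_r\,(1+\|h\|_{20r})\,\eta_m^{1/2}\quad(r\ge1),
\]
where $C'_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Put $t_j=a_j=\id$ for $j<m$. By \eqref{fast} both sequences are rapid, so we may
set $T=\prod_j\sigma^jt_j\sigma^{-j}$ and $A=\prod_j\sigma^ja_j\sigma^{-j}$. The
estimate follows from \eqref{norm}, because $(3^rC_r)^j\eta_j^{1/2}$ is bounded
in $j$.

The maps $T$, $\sigma^{-1}T\sigma$ and $[A,B]$ preserve each interval
$\sigma^j([0,1])$, $j\ge m-1$, and are the identity elsewhere. Identify the
$j$-th interval with $[0,1]$ by means of $\sigma^j$. Then the three maps are
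\[
\id,\ \ h,\ \ \id\quad\text{for }j=m-1,\qquad\qquad
t_j,\ \ t_{j+1},\ \ [a_j,b_j]\quad\text{for }j\ge m.
\]
So $T^{-1}(\sigma^{-1}T\sigma)[A,B]$ is $h$ on the first interval, and is
$t_j^{-1}t_{j+1}[a_j,b_j]=\id$ on all the others.
\end{proof}

\subsection{Proof of Lemma \ref{precise}}

Let $\rho$ be the rotation by $1/2$ and let $J\subset\R/\Z$ be a closed arc of
length $3/4$. Fix a smooth function $\psi$ supported in $J$ and equal to $1$ off
$\rho(J)$. If $h=\id+u$ is close to the identity, then $g=\id+\psi u$ is a
diffeomorphism supported in $J$, and $g^{-1}h$ is supported in $\rho(J)$. Thus
\[
h=g\,\rho\,\tilde g\,\rho,
\]
where $g$ and $\tilde g=\rho g^{-1}h\rho$ are supported in $J$ and tend to $\id$
as $h\to\id$.

Remove a point outside $J$ and identify the rest of the circle smoothly with
$\R$, so that $J$ becomes $I$. This makes $\Dc$ a subgroup of $\Diff$. Choose
$\epsilon_n\le1/n$ so small that $d(h,\id)<\epsilon_n$ implies
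$\|g\|_{40n},\|\tilde g\|_{40n}\le\eta_{m_0+2n}^3$. Let $\tau$ be the map given
by Lemma \ref{store} for a compact interval $K\supset\supp\sigma$.

Now suppose that $d(h_n,\id)<\epsilon_n$ for all $n\ge1$. Then
$h_n=g_{2n-1}\,\rho\,g_{2n}\,\rho$, where each $g_k$ is supported in $I$ and
$\|g_k\|_{20k}\le\eta_{m_0+k}^3$. Lemma \ref{two}, applied to $g_k$ with
$m=m_0+k$, gives maps $T_k$ and $A_k$ supported in $K$ with
\[
\|T_k\|_r+\|A_k\|_r\le2C'_r\,\eta_{m_0+k}^{1/2}\qquad\text{for }k\ge r.
\]
These two sequences are therefore rapid, and we may set
\[
P=\prod_{k\ge1}\tau^kT_k\tau^{-k},\qquad Q=\prod_{k\ge1}\tau^kA_k\tau^{-k}.
\]
Since $\sigma$ and $B$ are supported in $K$, Lemma \ref{two} and \eqref{read}
give
\[
g_k=\sigma^{1-m}\,[\tau^{-k}P^{-1}\tau^k,\sigma^{-1}]\,
[\tau^{-k}Q\tau^k,B]\,\sigma^{m-1},\qquad m=m_0+k.
\]
This word has length $10k+2m_0+6$. Hence $h_n$ is a word of length at most
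$40n+4m_0+4$. \qed

\appendix

\section{Proof of Lemma \ref{expand}}

We need two classical inequalities, whose short proofs we include. In both, $C$
depends only on $r$. The first is the interpolation inequality: for smooth
compactly supported $u$,
\begin{equation}\label{interp}
|u|_k\le C\,|u|_0^{1-k/r}\,|u|_r^{k/r}\qquad(0\le k\le r).
\end{equation}
Indeed, Taylor's formula gives $|u|_1\le2|u|_0/\lambda+\lambda|u|_2/2$ for every
$\lambda>0$, so $|u|_1^2\le4|u|_0|u|_2$. Applied to the derivatives of $u$, this
says that the sequence $2^{k^2}|u|_k$ is log-convex, and \eqref{interp} follows.

The second concerns a product $f=f_1^{\pm1}\cdots f_5^{\pm1}$ in $\Dc$ with all
$\|f_i\|_1\le1/2$:
\begin{equation}\label{tame}
\|f\|_r\le C\max_i\|f_i\|_r\qquad(r\ge2).
\end{equation}
To see this, conjugate by a dilation so that the maximum is $1$ (if it is $0$,
then $f=\id$). This does not change $\|f_i\|_1$, and multiplies both sides of
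\eqref{tame} by the same factor. By \eqref{interp} applied to $f_i'-1$, the
derivatives of $f_i$ of orders $1,\dots,r$ are now bounded in terms of $r$ alone.
Since $f_i'\ge1/2$, the chain rule gives such bounds for $f_i^{-1}$, and then for
$f$.

Below, $X\lesssim Y$ means $X\le C^jY$, where $j$ is the index of the step and
$C$ depends only on the order of the derivatives involved. In particular $C$
does not depend on $h$, $m$ or $m_0$. For $j\ge2$ let $I_j=[2^{-j},1-2^{-j}]$, so
that $I_2=I$. By rescaling a fixed cutoff at each end of $I_j$, we obtain smooth
functions $\chi_j$, equal to $1$ on $I_j$ and supported in $I_{j+1}$, with
$|\chi_j|_r\lesssim1$.

\medskip\noindent\emph{One step.}
Write $\eta=\eta_j$ and $\chi=\chi_j$. Suppose that $t_j=\id+u$ is supported in
$I_j$ and that
\begin{equation}\label{hyp}
\|t_j\|_1\le\eta_j^2 .
\end{equation}
Define two functions supported in $I_{j+1}$ by
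\[
v(x)=\eta^{-1}\chi(x)\int_0^xu,\qquad w(x)=\eta\,\chi(x).
\]
Then $v'w-vw'=\chi^2u=u$. By the Leibniz rule,
\begin{equation}\label{vw}
|v|_r\lesssim\eta^{-1}\|t_j\|_{r-1},\qquad|w|_r\lesssim\eta\qquad(r\ge1).
\end{equation}
In particular $|v|_k,|w|_k\lesssim\eta$ for $k\le2$. By \eqref{fast} we can take
$m_0$ so large that $|u|_1,|v|_1,|w|_1\le1/2$ whenever $j\ge m_0$. For such $j$,
the maps $a=a_j=\id+v$ and $b=b_j=\id+w$ are diffeomorphisms. Put
\[
t_{j+1}=t_j[a,b]^{-1}=(t_jba)(ab)^{-1},
\]
which is supported in $I_{j+1}$. Taylor's formula gives
\begin{align*}
ab-ba&=(v\circ b-v)-(w\circ a-w)=v'w-vw'+R_1=u+R_1,\\
t_jba-ba&=u\circ(ba)=u+R_2,
\end{align*}
where
\[
|R_1|_0\le|v|_2|w|_0^2+|w|_2|v|_0^2\lesssim\eta^3,\qquad
|R_2|_0\le|u|_1\,(|v|_0+|w|_0)\lesssim\eta^3 .
\]
Subtracting, we get
\begin{equation}\label{low}
\|t_{j+1}\|_0=|t_jba-ab|_0\lesssim\eta_j^3=\eta_{j+1}^{12/5}.
\end{equation}
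On the other hand, \eqref{tame} and \eqref{vw} give
\begin{equation}\label{high}
1+\|t_{j+1}\|_r\lesssim\eta_j^{-1}(1+\|t_j\|_r)\qquad(r\ge2).
\end{equation}
The point is that the power of $\eta_j$ lost in \eqref{high} is the same for all
$r$.

\medskip\noindent\emph{Iteration.}
Start from $t_m=h$ and repeat the step for as long as \eqref{hyp} holds.
Consider any $t_j$ produced in this way. By \eqref{low}, or by the assumption on
$h$ if $j=m$, we have $\|t_j\|_0\lesssim\eta_j^{12/5}$. Since
$\sum_{k\ge1}(4/5)^k=4$, we have $\prod_{i=m}^{j-1}\eta_i^{-1}\le\eta_j^{-4}$. So
\eqref{high} and \eqref{fast} give
\[
\|t_j\|_r\le C^{j^2}\eta_j^{-4}(1+\|h\|_r)\lesssim\eta_j^{-5}(1+\|h\|_r)
\qquad(r\ge2).
\]
Now interpolate between the orders $0$ and $20r$. As
$\frac{19}{20}\cdot\frac{12}{5}-\frac{5}{20}=2.03$, inequality \eqref{interp}
yields
\begin{equation}\label{final}
\|t_j\|_r\lesssim(1+\|h\|_{20r})\,\eta_j^{2.03}\qquad(r\ge1).
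\end{equation}
For $r=1$ we have $\|h\|_{20}\le1$, so $\|t_j\|_1\le C^j\eta_j^{2.03}$ with an
absolute constant $C$. Enlarge $m_0$ so that $C^j\eta_j^{0.03}\le1$ for all
$j\ge m_0$. Then $t_j$ satisfies \eqref{hyp}, and the iteration never stops.

The required bounds on $t_j$ and $a_j$ follow from \eqref{final} and \eqref{vw}.
The maps $b_j=\id+\eta_j\chi_j$ do not depend on $h$ or $m$. With $b_j=\id$ for
$j<m_0$, they form a rapid sequence by \eqref{vw} and \eqref{fast}. \qed

\begin{thebibliography}{HRT}

\bibitem[An]{An} R. D. Anderson, \emph{The algebraic simplicity of certain groups
of homeomorphisms}, Amer. J. Math. 80 (1958), 955--963.

\bibitem[Av]{Av} A. Avila, \emph{Distortion elements in $\Diff$},
arXiv:0808.2334.

\bibitem[BIP]{BIP} D. Burago, S. Ivanov and L. Polterovich,
\emph{Conjugation-invariant norms on groups of geometric origin}, in Groups of
Diffeomorphisms, Adv. Stud. Pure Math. 52 (2008).

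\bibitem[CF]{CF} D. Calegari and M. Freedman, \emph{Distortion in transformation
groups}, with an appendix by Y. de Cornulier, Geom. Topol. 10 (2006), 267--293.

\bibitem[E]{E} D. B. A. Epstein, \emph{Commutators of $C^\infty$-diffeomorphisms},
Comment. Math. Helv. 59 (1984), 111--122.

\bibitem[EM]{EM} H. Eynard-Bontemps and E. Militon, \emph{Almost reducibility,
distortion and local perfection for diffeomorphisms of one-manifolds},
arXiv:2507.13770.

\bibitem[EN]{EN} H. Eynard-Bontemps and A. Navas, \emph{How (not) to prove
(un)distortion for diffeomorphisms of one-manifolds}, arXiv:2607.04001.

\bibitem[FH]{FH} J. Franks and M. Handel, \emph{Distortion elements in group
actions on surfaces}, Duke Math. J. 131 (2006), 441--468.

\bibitem[HRT]{HRT} S. Haller, T. Rybicki and J. Teichmann, \emph{Smooth
perfectness for the group of diffeomorphisms}, arXiv:math/0409605.

\bibitem[Ha]{Ha} R. Hamilton, \emph{The inverse function theorem of Nash and
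Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem[He]{He} M. Herman, \emph{Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979),
5--233.

\bibitem[LM]{LM} F. Le Roux and K. Mann, \emph{Strong distortion in
transformation groups}, arXiv:1610.06720.

\bibitem[Mn]{Mn} K. Mann, \emph{A short proof that $\mathrm{Diff}_c(M)$ is
perfect}, New York J. Math. 22 (2016), 49--55.

\bibitem[M1]{M1} J. Mather, \emph{The vanishing of the homology of certain groups
of homeomorphisms}, Topology 10 (1971), 297--298.

\bibitem[M2]{M2} J. Mather, \emph{Commutators of diffeomorphisms}, Comment. Math.
Helv. 49 (1974), 512--528.

\bibitem[Mi]{Mi} E. Militon, \emph{\'El\'ements de distorsion du groupe des
diff\'eomorphismes isotopes \`a l'identit\'e d'une vari\'et\'e compacte},
arXiv:1005.1765.

\bibitem[Th]{Th} W. Thurston, \emph{Foliations and groups of diffeomorphisms},
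Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem[Ts]{Ts} T. Tsuboi, \emph{On the uniform perfectness of diffeomorphism
groups}, in Groups of Diffeomorphisms, Adv. Stud. Pure Math. 52 (2008).

\bibitem[Y]{Y} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des
diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition
diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\end{thebibliography}

\end{document}
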